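# Modified open Toda chains: quasi-integrability without parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open Toda chains deformed by three-body potentials that depend on the lattice curvature. For three particles, the integrated anomaly of the cubic charge was known to vanish on mirror-symmetric trajectories. We determine how far this restriction can be lifted. We find a two-parameter family of smooth, bounded potentials with an explicit charge whose anomaly is exactly quadratic in the coupling, on every trajectory and at any coupling. The variation of this charge is bounded uniformly in time. Among $C^3$ potentials that are bounded below and whose first two derivatives grow at most exponentially, only this family is elastic to first order on all trajectories, and no nonconstant potential is exactly elastic. For four or more particles, every nonzero short-range curvature interaction changes the cubic charge at first order. For the previously studied cosh interaction, we prove that the anomaly fails to cancel for almost every initial condition when the deformation is small.

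## 1. Introduction

The open Toda chain [1] is a basic example of elastic many-body scattering. Its charges are the traces of the powers of a Lax matrix [2], and they force the outgoing momenta to be a permutation of the incoming ones [3]. A deformation of the potential gives each higher charge a nonzero time derivative, called its anomaly.

Ferreira and Zakrzewski [4] observed that in deformed soliton equations the anomaly may integrate to zero over a complete collision. They called this quasi-integrability. In [4], and in later work such as [5], the cancellation comes from a reflection symmetry of the solution.

Blas, do Bonfim, Teixeira and de Souza [6] carried this mechanism over to the three-particle open Toda chain with an even potential of the curvature $q_1-2q_2+q_3$. They showed that the cubic charge obeys $I_3(t)=I_3(-t)$ on mirror-symmetric trajectories, which form a set of measure zero. They stated without proof that the property is lost for generic data, and they left longer chains open.

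A related notion, which needs no symmetry of the solution, is weak integrability breaking. There the charges can be corrected so that their time derivatives are of second order in the coupling [7]. Classical examples, including the Toda lattice, were recently built from local, boosted and bilocal generators [8]. Rigidity questions have been studied for two-body forces: see [9] for reflectionless pair potentials and [10] for integrable nearest-neighbor deformations of the three-particle Toda lattice.

In this work we ask which curvature interactions are quasi-integrable on *all* trajectories. Write $y=(q_1-2q_2+q_3)/3$. Our results are the following.

1) The potentials
$$U_{\alpha,\beta}(y)=\frac{\alpha(\cosh y+2)+\sqrt3\,\beta\sinh y}{(2\cosh y+1)^2},\qquad \alpha,\beta\in\mathbb R, \tag{1.1}$$
admit an explicit deformation of $I_3^2$ whose anomaly is proportional to $\alpha^2+\beta^2$. Neither the trajectory nor the potential needs any symmetry, and the coupling need not be small (Theorem 1).

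2) This is optimal. In a class containing the cosh potentials of [6], every potential outside this family is inelastic at first order. The nonzero members of the family are inelastic at second order (Theorem 2).

3) For $N\ge4$ particles, every nonzero short-range curvature interaction changes $I_3$ at first order (Theorem 3).

The paper is organized as follows. Section 2 defines the model, and section 3 derives the new quasi-conservation law. Section 4 collects the Toda solutions we need. Section 5 contains the classification for three particles and its application to the model of [6]. Section 6 treats longer chains, and section 7 concludes. The appendix proves a uniqueness lemma for an integral equation.

## 2. The modified open Toda model

We consider
$$H=\sum_{i=1}^N\frac{p_i^2}{2}+\sum_{i=1}^{N-1}a_i+g\sum_{j=2}^{N-1}U_j(y_j),\qquad a_i=e^{q_i-q_{i+1}},\quad y_j=\frac{q_{j-1}-2q_j+q_{j+1}}3 . \tag{2.1}$$
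Here $g\ge0$ and the $U_j$ are bounded below. The momenta and the $a_i$ are therefore bounded on each trajectory, and solutions exist for all time.

Let $L$ be the symmetric tridiagonal matrix with diagonal entries $p_i$ and off-diagonal entries $\sqrt{a_i}$. The Toda charges are $I_k=\operatorname{tr}L^k$. In particular,
$$I_3=\sum_i p_i^3+3\sum_i(p_i+p_{i+1})a_i .$$

The parity argument of [6] extends at once to all $N$ and $k$. Suppose that $U_{N+1-j}(-y)=U_j(y)$, and that $q_i=-q_{N+1-i}$ and $p_i=p_{N+1-i}$ at $t=0$. Uniqueness of solutions gives $q_i(-t)=-q_{N+1-i}(t)$. Then $L(-t)$ is $L(t)$ with its rows and columns reversed, so $I_k(-t)=I_k(t)$. From now on no such symmetry is assumed.

### 2.1 Three particles and the usual charges

For $N=3$ we work in the center of mass frame. Write $U=U_2$, $y=y_2$ and
$$x=\frac{q_1-q_3}2,\qquad \xi=\dot x,\qquad v=\dot y,$$
$$C_3=\cosh\tfrac{3y}2,\qquad S_3=\sinh\tfrac{3y}2,\qquad A=e^xC_3,\qquad B=e^xS_3 .$$
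Then $p_1=\xi+v/2$, $p_2=-v$, $p_3=-\xi+v/2$ and $a_{1,2}=A\pm B$. The energy and the equations of motion are
$$H=\xi^2+\tfrac34v^2+2A+gU(y),\qquad \dot\xi=-A,\qquad \dot v=-2B-\tfrac23gU'(y). \tag{2.2}$$
We also use $\dot A=\xi A+\frac32vB$ and $\dot B=\xi B+\frac32vA$.

For $g=0$ the conserved quantities are $E=\xi^2+\frac34v^2+2A$ and
$$D=\det L=\tfrac13I_3=v\left(\xi^2-\tfrac14v^2\right)+2\xi B-vA .$$
For $g\neq0$ one has the anomaly found in [6],
$$\dot D=-\tfrac23\,g\,n\,U'(y),\qquad n\equiv\partial_vD=\xi^2-\tfrac34v^2-A. \tag{2.3}$$

### 2.2 Elastic trajectories

By (2.2), $\xi$ is decreasing and bounded, so the limits $\xi_\pm=\xi(\pm\infty)$ exist. Also $A$ is integrable and has a bounded derivative, so $A\to0$ as $t\to\pm\infty$. Define
$$\Delta=\xi_-^2-\xi_+^2 .$$
This is the energy that the collision transfers from the expansion of the chain to its curvature mode. We call a trajectory *elastic* if $\Delta=0$.

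Suppose that $U(y(t))\to0$ as $t\to\pm\infty$. Then $v^2$ tends to $w_\pm=\frac43(H-\xi_\pm^2)$, and $D^2$ tends to $w_\pm(H-w_\pm)^2$. For separating particles $w_\pm\le H/3$, and $w(H-w)^2$ is increasing on $[0,H/3]$. In this case elasticity is the same as asymptotic conservation of $|I_3|$. The advantage of $\Delta$ is that it also makes sense for confining potentials, where $I_3$ keeps oscillating.

Finally, if $(x(t),y(t))$ is a solution with coupling $g$, then
$$\big(x(ct)+2\log c,\;y(ct)\big) \tag{2.4}$$
is a solution with coupling $c^2g$. Weak coupling is thus equivalent to high energy.

## 3. An exact quasi-conservation law without parity

In this section we set $g=1$, since the coupling can be absorbed into $\alpha$ and $\beta$.

**Theorem 1.** *Let $U=U_{\alpha,\beta}$. The function $K$ defined in (3.7) is real analytic on phase space and polynomial of degree six in the momenta. It reduces to $(I_3/3)^2$ for $\alpha=\beta=0$. On every trajectory,*
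$$\dot K=8(\alpha^2+\beta^2)\,\xi\,\chi,\qquad \chi\equiv\frac{e^x\cosh(y/2)}{(2\cosh y+1)^3}. \tag{3.1}$$
*For all times $s$ and $t$,*
$$|K(t)-K(s)|\le\tfrac4{27}(\alpha^2+\beta^2)(H-\inf U). \tag{3.2}$$
*Moreover,*
$$K(\pm\infty)=w_\pm(H-w_\pm)^2,\qquad w_\pm=\tfrac43(H-\xi_\pm^2). \tag{3.3}$$

If $|y|\to\infty$ at both ends of the trajectory, then (3.2) and (3.3) bound the change of the undeformed charge:
$$\big|I_3(+\infty)^2-I_3(-\infty)^2\big|\le\tfrac43(\alpha^2+\beta^2)(H-\inf U).$$

### 3.1 Construction of the charge

For $k=-1,0,1$ put
$$\eta_k=\frac y2+\frac{2\pi ik}3,\qquad W_k=\frac1{4\sinh^2\eta_k},\qquad Z_k=\frac1{\sinh2\eta_k}.$$
Given constants $\gamma_k$, define
$$U=\sum_k\gamma_kW_k,\quad Z=\sum_k\gamma_kZ_k,\quad \Theta=\sum_k\gamma_k\coth\eta_k,\quad \mu=\sum_k\frac{\gamma_k}{2\sinh\eta_k},\quad \Gamma=\sum_k\gamma_k .$$
One has
$$W_1=\frac{-(\cosh y+2)+i\sqrt3\sinh y}{(2\cosh y+1)^2}.$$
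So $U_{\alpha,\beta}$ corresponds to $\gamma_0=0$ and $\gamma_{\pm1}=-(\alpha\pm i\beta)/2$. For this choice the functions above are real and analytic on $\mathbb R$, and they are bounded together with their derivatives.

For any $\gamma_k$ we have $\Theta'=-2U$ and
$$\Theta S_3-\Gamma C_3=2\mu'+2C_3U,\qquad \Theta C_3-\Gamma S_3=C_3Z+\mu=2S_3U-\mu. \tag{3.4}$$
These identities are linear in the $\gamma_k$, so it suffices to check a single term. Put $s=\sinh\eta_k$ and $c=\cosh\eta_k$. Then $S_3=s(4s^2+3)$ and $C_3=c(4s^2+1)$. Both sides of the first identity equal $2c$, and all three members of the second equal $(2s^2+1)/s$.

Now define
$$\Phi=\tfrac12\left(\tfrac14v^2-\xi^2\right)\Theta+\Gamma(\xi v+B)+e^x\mu ,$$
and let $\partial_0$ be the time derivative along the undeformed flow. By (2.2) and (3.4),
$$\partial_0\Phi=v\left(\xi^2-\tfrac14v^2\right)U+\xi e^x(\Theta C_3-\Gamma S_3+\mu)-\tfrac12ve^x(\Theta S_3-\Gamma C_3-2\mu')=DU. \tag{3.5}$$
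Thus $DU$ is a total derivative along the Toda flow. Passing from such a generator to a corrected charge is the usual first step of canonical perturbation theory, as in [7, 8].

The momenta conjugate to $x$ and $y$ are $2\xi$ and $\frac32v$. Hence the Hamiltonian vector field of $D$ is
$$\mathcal D=(\xi v+B)\partial_x+\tfrac23n\,\partial_y+\left(\tfrac12vA-\xi B\right)\partial_\xi+(vB-2\xi A)\partial_v .$$
Let $\Psi=\mathcal D\Phi$. Explicitly,
$$\begin{aligned}\Psi={}&\tfrac23n\left[\left(\xi^2-\tfrac14v^2\right)U+e^x\mu'\right]+\Theta\left[\left(\xi^2+\tfrac14v^2\right)B-\xi vA\right]\\&+\Gamma\left[\xi vB-\left(\xi^2+\tfrac14v^2\right)A-e^{2x}\right]+e^x\mu\,(\xi v+B).\end{aligned} \tag{3.6}$$
The new charge is
$$K=D^2+2\Psi-R,\qquad R=\tfrac19U^2(8\xi^2-3v^2-8A)-\tfrac4{27}U^3. \tag{3.7}$$

### 3.2 The anomaly

Since $D$ is a Toda charge, $\mathcal D$ commutes with $\partial_0$. Also $\mathcal DD=0$. So (3.5) gives $\partial_0\Psi=\frac23DnU'$. The full time derivative is $\partial_0-\frac23U'\partial_v$, and with (2.3) we obtain
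$$\frac d{dt}(D^2+2\Psi)=-\tfrac43U'\,\partial_v\Psi .$$
Differentiating (3.6) and using (3.4) gives
$$\partial_v\Psi=-\tfrac16vU(8\xi^2-3v^2-8A)-\xi AZ .$$
On the other hand, (2.2) gives
$$\dot R=\tfrac29\,vUU'(8\xi^2-3v^2-8A)-\tfrac83\,\xi AU^2 .$$
Subtracting, we find the exact law
$$\dot K=\tfrac43\,\xi A\rho=-\tfrac23\,\rho\,\frac{d(\xi^2)}{dt},\qquad \rho\equiv2U^2+U'Z. \tag{3.8}$$

To evaluate $\rho$, note that $W_k'=-2W_k^2/Z_k$ and $W_k/Z_k=\frac12\coth\eta_k$. For $j\ne k$ one also has $(\coth\eta_j-\coth\eta_k)^2=-12W_jW_k$. Hence
$$\rho=-2\sum_{j<k}\gamma_j\gamma_kZ_jZ_k\left(\frac{W_j}{Z_j}-\frac{W_k}{Z_k}\right)^2=6\sum_{j<k}\gamma_j\gamma_k\,W_jZ_j\,W_kZ_k. \tag{3.9}$$
For $U_{\alpha,\beta}$ only the pair $(-1,1)$ contributes. Since $|W_1|^2=(2\cosh y+1)^{-2}$ and $|Z_1|^2=4/(4\cosh^2y-1)$,
$$\rho=\frac{6(\alpha^2+\beta^2)}{(2\cosh y+1)^3(2\cosh y-1)},\qquad 0\le\rho\le\tfrac29(\alpha^2+\beta^2).$$
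Together with $C_3=\cosh(y/2)(2\cosh y-1)$, this proves (3.1).

By (3.8), $K$ increases while $\xi>0$, by at most $\frac23\xi_-^2\sup\rho$. It then decreases, by at most $\frac23\xi_+^2\sup\rho$. Since $\xi^2\le H-\inf U$, this proves (3.2).

Finally, expanding (3.7) along a trajectory gives
$$K=w\left(\xi^2-\tfrac14w\right)^2+O(A),\qquad w=v^2+\tfrac43U=\tfrac43(H-\xi^2-2A).$$
Since $A\to0$, (3.3) follows. This completes the proof of Theorem 1.

For $\beta=0$ the anomaly (3.1) is odd in time on the symmetric trajectories of [6], so the exact cancellation found there is retained.

**Singular potentials.** The sum (3.9) vanishes if $\gamma_{\pm1}=0$. It also vanishes if the three $\gamma_k$ are equal, because
$$\sum_k(W_kZ_k)^{-1}=\sum_k(\sinh4\eta_k-2\sinh2\eta_k)=0 .$$
So $K$ is an exact integral for $U\propto\sinh^{-2}(y/2)$ and for $U\propto\sinh^{-2}(3y/2)$. We do not claim the integrability of these two singular systems as new. They are partial Toda limits of the hyperbolic $G_2$ Calogero–Moser system [11], of the kind studied in [12, 13]. They do explain the even member of our family, in which their poles cancel:
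$$U_{1,0}=\tfrac18\left[\sinh^{-2}(y/2)-9\sinh^{-2}(3y/2)\right].$$

## 4. Hirota–Moser solutions

We recall the solution of the undeformed chain [3, 14]. Every trajectory has the form $q_k=\log(\tau_{k-1}/\tau_k)$, with $\tau_0=1$ and
$$\tau_k=\sum_{|I|=k}\ \prod_{\substack{i<j\\ i,j\in I}}(\lambda_i-\lambda_j)^2\,\exp\sum_{i\in I}\theta_i,\qquad \theta_i=\varphi_i+\lambda_it. \tag{4.1}$$
The $\lambda_i$ are distinct and are the eigenvalues of $-L$. Once they are ordered, $(\lambda,\varphi)$ are global analytic coordinates on phase space. The Hamiltonian flow of $I_3$ fixes the $\lambda_i$ and moves $\varphi_i$ at the rate $-3\lambda_i^2$.

For $N=3$ in the center of mass frame, $\sum\lambda_i=0$, $\tau_3=1$, and
$$x=-\tfrac12\log(\tau_1\tau_2),\qquad y=\log(\tau_2/\tau_1).$$
The $\lambda_i$ are the roots of $\ell^3-E\ell+D=0$. We write $\ell$ for the middle root as a function on phase space, and $\lambda$ for its value at the initial point. As $t\to\pm\infty$ on a Toda trajectory, $v\to\lambda$ and $\xi\to\mp\xi_0$, where
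$$\xi_0=\sqrt{E-\tfrac34\lambda^2},\qquad \omega\equiv\xi_0-\tfrac32|\lambda|>0 .$$
In particular $E>3\lambda^2$. Implicit differentiation gives
$$\partial_v\ell=\frac{n-\frac32\ell v}{E-3\ell^2}. \tag{4.2}$$

We need one particular family with $E=1$. For small $\lambda$, take the exponents $\lambda$ and $\lambda_\pm=-\lambda/2\pm\sqrt{1-3\lambda^2/4}$, and set
$$\tau_1=b\left(e^{\lambda_+t}+2\kappa e^{\lambda t}+e^{\lambda_-t}\right),\qquad \kappa=e^\sigma, \tag{4.3}$$
with $b$ fixed by $\tau_3=1$. For fixed $\sigma$, uniformly in small $\lambda$, as $t\to\pm\infty$,
$$y=\lambda t+Y_\pm+O(e^{-|t|/2}),\qquad \partial_v\ell=1+O(e^{-|t|/2}). \tag{4.4}$$
Here $Y_\pm=\log\left[2\kappa b(\lambda_\pm-\lambda)^2\right]$, so that
$$Y_+-Y_-=-6\lambda+O(\lambda^2). \tag{4.5}$$

At $\lambda=0$ we have $\tau_1=\kappa^{-1/3}(\kappa+\cosh t)$, $\tau_2=\kappa^{-2/3}(1+\kappa\cosh t)$ and $Y_\pm=2\sigma/3$. Also $\partial_v\ell=n$, and $E=1$ gives $n=-\frac12-\frac32p_1p_3$. On this trajectory $y$ and $n$ are therefore
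$$y_\sigma(t)=-\frac\sigma3+\log\frac{1+\kappa\cosh t}{\kappa+\cosh t},\qquad n_\sigma(t)=-\frac12+\frac{3\kappa\sinh^2t}{2(\kappa+\cosh t)(1+\kappa\cosh t)}=\frac32\,\partial_\sigma y_\sigma(t). \tag{4.6}$$

## 5. The expansion around the $N=3$ Toda chain

Call $U$ *admissible* if it is $C^3$, bounded below, and satisfies $|U'|+|U''|\le Ce^{m|y|}$ for some $C,m>0$. The cosh potentials of [6] are admissible. We write $z=(x,y,\xi,v)$ for the initial datum.

**Theorem 2.** *Let $U$ be admissible.*

*(a) If $U=U_{\alpha,\beta}+\text{const}$, then for every $z$, as $g\to0$,*
$$\Delta=\frac{6g^2(\alpha^2+\beta^2)}{(E-\lambda^2)(E-3\lambda^2)}\,J(z)+o(g^2),\qquad J(z)=\int_{-\infty}^\infty\xi\chi\,dt . \tag{5.1}$$
*The integral is taken along the Toda trajectory of $z$. It is nonzero on a nonempty open set of initial data.*

*(b) For every other $U$, the limit $\lim_{g\to0}\Delta/g$ exists and is nonzero on a nonempty open set of initial data.*

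*(c) For any fixed $g>0$, all trajectories are elastic if and only if $U$ is constant.*

The singular potentials of section 3 show why regularity is assumed.

### 5.1 Control of large times

**Lemma 1.** *Fix $z$ and $0<\delta<\omega$. There are $C$ and $t_0$ such that, for all small $g\ge0$,*
$$A\le Ce^{-(\omega-\delta)|t|},\qquad |y|\le C+(|\lambda|+\delta)|t|\qquad\text{for all }t,$$
*and $|\xi|-\frac32|v|\ge\omega-\delta$ for $|t|\ge t_0$. These bounds hold uniformly in a neighborhood of $z$.*

*Proof.* Add a constant to make $U\ge0$. Choose $t_0$ so that $\xi(t_0)$ is close to $-\xi_0$ on the Toda trajectory. The same then holds for small $g$ and nearby data.

For $t\ge t_0$ we have $\xi(t)\le\xi(t_0)<0$. Hence $\frac34v^2\le H-\xi(t_0)^2$, and the right side is close to $\frac34\lambda^2$. This gives the bounds on $y$ and on $|\xi|-\frac32|v|$. The bound on $A$ follows from $\frac d{dt}\log a_{1,2}=\xi\pm\frac32v$. Negative times are treated in the same way. ∎

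Since $\xi_\pm=\xi(0)-\int_0^{\pm\infty}A\,dt$, the limits $\xi_\pm$ are continuous in $(z,g)$ in this regime. They tend to $\mp\xi_0$ as $g\to0$.

**Lemma 2.** *On the open set of data with $m|\lambda|<\omega$,*
$$\lim_{g\to0}\frac\Delta g=\mathcal M_U(z)\equiv\int_{-\infty}^\infty U'(y)\,(v-\lambda\,\partial_v\ell)\,dt . \tag{5.2}$$
*The integral is taken along the Toda trajectory, and it is continuous in $z$.*

*Proof.* Along the deformed flow $\dot\ell=-\frac23gU'\partial_v\ell$, so
$$\frac d{dt}\left(\tfrac34\ell^2+gU\right)=gU'(y)\,(v-\ell\,\partial_v\ell).$$
Regard $\ell$ as a function of $(\xi,v,a_1,a_2)$. When $a_1=a_2=0$ and $|\xi|>\frac32|v|$, the three roots are simple and $\ell=v$. So $\ell$ is smooth near such points.

By Lemma 1, both $\ell-v$ and $\partial_v\ell-1$ are then $O(A)$ for large $|t|$, uniformly in small $g$. In particular $\frac34\ell^2+gU\to H-\xi_\pm^2$, and
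$$\Delta=g\int_{-\infty}^\infty U'(y)\,(v-\ell\,\partial_v\ell)\,dt \tag{5.3}$$
along the deformed trajectory. For small $\delta$, Lemma 1 gives the integrand an exponentially decaying majorant, uniformly in $g$ and locally uniformly in $z$. Dominated convergence proves both claims. ∎

The function $\mathcal M_U$ is a Poincaré–Melnikov integral for the scattering problem.

### 5.2 The second order

We prove Theorem 2(a). Apply Theorem 1 to the potential $gU_{\alpha,\beta}$. Since $\chi\le A$, Lemma 1 and dominated convergence give
$$K(+\infty)-K(-\infty)=8g^2(\alpha^2+\beta^2)\,[J(z)+o(1)].$$
In (3.3) we have $w_\pm\to\lambda^2$ and $\Delta=\frac34(w_+-w_-)$. The derivative of $w(H-w)^2$ there tends to $(E-\lambda^2)(E-3\lambda^2)>0$. The mean value theorem now gives (5.1).

The function $J$ is continuous, so it remains to find one trajectory with $J\ne0$. Take the exponents $1,-3,2$ and
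$$\tau_1=b\left(e^{r+t}+e^{-3t}+e^{-r+2t}\right),\qquad \tau_2=b^2\left(16e^{r-2t}+e^{3t}+25e^{-r-t}\right).$$
The condition $\tau_3=1$ fixes $b$ independently of $r$. In terms of tau functions,
$$\chi=\frac{(\tau_1+\tau_2)\,\tau_1^2\tau_2^2}{2(\tau_1^2+\tau_1\tau_2+\tau_2^2)^3}\le\frac1{\max(\tau_1,\tau_2)} .$$
Therefore $e^r\chi\le Ce^{-|t|}$, while $|\xi|\le3$.

As $r\to\infty$ at fixed $t$, we have $e^{-r}\tau_1\to be^t$, $e^{-r}\tau_2\to16b^2e^{-2t}$ and $\xi\to\frac12$. Since $\chi$ is homogeneous of degree $-1$ in $(\tau_1,\tau_2)$, the function $e^r\chi$ has a positive pointwise limit. By dominated convergence $e^rJ$ tends to a positive number. Hence $J>0$ for large $r$.

### 5.3 The first order

We prove Theorem 2(b). By Lemma 2, it suffices to show that $U=U_{\alpha,\beta}+\text{const}$ whenever $\mathcal M_U$ vanishes on the set $m|\lambda|<\omega$.

Evaluate (5.2) on the family (4.3), with $\lambda$ small. The term $U'(y)v$ is a total derivative. By (4.4), as $T\to\infty$,
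$$U(y(\pm T))=U(Y_\pm)+\lambda\int_0^{\pm T}U'(\lambda t+Y_\pm)\,dt+o(1).$$
Therefore
$$\mathcal M_U=U(Y_+)-U(Y_-)-\lambda\int_{-\infty}^\infty\left[U'(y)\,\partial_v\ell-U'(\lambda t+Y_{\operatorname{sgn}t})\right]dt .$$
By (4.4) and the bounds on $U'$ and $U''$, the bracket is $O(e^{-|t|/4})$, uniformly in small $\lambda$. Divide by $\lambda$ and let $\lambda\to0$. With (4.5) and (4.6) we obtain $\mathcal M_U/\lambda\to-(\mathcal LU')(\sigma)$, where
$$(\mathcal Lf)(\sigma)=6f\!\left(\tfrac{2\sigma}3\right)+\int_{-\infty}^\infty\left[f(y_\sigma(t))\,n_\sigma(t)-f\!\left(\tfrac{2\sigma}3\right)\right]dt. \tag{5.4}$$
Our hypothesis thus implies $\mathcal LU'=0$ for all $\sigma$.

By part (a), the hypothesis also holds for every $U_{\alpha,\beta}$, so $\mathcal LU_{\alpha,\beta}'=0$. Moreover
$$U'_{\alpha,\beta}(0)=\frac{\sqrt3\,\beta}9,\qquad U''_{\alpha,\beta}(0)=-\frac\alpha3 .$$
We can therefore choose $\alpha$ and $\beta$ so that $f=U'-U'_{\alpha,\beta}$ satisfies $f(0)=f'(0)=0$. Since $\mathcal Lf=0$, Lemma 3 of the appendix gives $f\equiv0$. This proves (b).

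For (c), let $U$ be nonconstant. Parts (a) and (b) give an inelastic trajectory at some small coupling. The scaling (2.4) turns it into an inelastic trajectory at any prescribed $g>0$. Conversely, a constant $U$ gives the Toda chain, which is elastic. This completes the proof of Theorem 2.

### 5.4 Dynamics versus parity in the cosh model

The model singled out in [6] has, up to a constant,
$$gU=V_\epsilon(y)\equiv3(\cosh3\epsilon y-1).$$
Quasi-integrability there means that $I_3(t)-I_3(-t)\to0$ as $t\to\infty$. We now prove that this fails generically for small $\epsilon$.

**Corollary.** *Consider this model in the center of mass frame. For almost every $z$ there is $\epsilon_0(z)>0$ such that, for $0<|\epsilon|<\epsilon_0(z)$,*
$$\limsup_{t\to+\infty}I_3\ne\limsup_{t\to-\infty}I_3 . \tag{5.5}$$
*For each fixed $\epsilon\ne0$, (5.5) holds on a nonempty open set of data. On these trajectories the integrated anomaly does not tend to zero for any choice of time origin.*

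*Proof.* Lemma 1 uses only that the perturbation is nonnegative and tends to zero in $C^2$ on compact sets. So Lemma 1 and (5.3) apply to $V_\epsilon$ as $\epsilon\to0$. We have $V_\epsilon'/\epsilon^2\to27y$ and $|V'_\epsilon|/\epsilon^2\le27|y|e^{3|\epsilon y|}$. Dominated convergence gives, for every $z$,
$$\Delta/\epsilon^2\to\tfrac{27}2\,\mathcal M_{y^2}(z).$$

The function $\mathcal M_{y^2}$ is real analytic. To see this, let the parameters in (4.1) vary in a small complex neighborhood of a real point. The $\tau_k$ then have no zeros for real $t$: this holds by continuity for bounded $t$, and because one exponential dominates for large $|t|$. By (4.2), the integrand of (5.2) is holomorphic in the parameters and decays exponentially, uniformly in them.

By section 5.3, $\mathcal M_{y^2}$ is not identically zero. Its zero set therefore has measure zero. So for almost every $z$ we have $\Delta\ne0$ for all small $\epsilon\ne0$.

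Next we show that $\Delta\ne0$ implies (5.5) in the regime of Lemma 1. As $t\to\pm\infty$, the force $-2B$ tends to zero, and $\frac34v^2+V_\epsilon\to H-\xi_\pm^2\equiv\frac34v_\pm^2$, with $v_\pm\ge0$. On late time intervals of fixed length, $(y,v)$ thus approaches a solution of this energy in the single well $V_\epsilon$. That solution is periodic or at rest, so the limit points of $v$ fill $[-v_\pm,v_\pm]$.

Lemma 1 gives $v_\pm<\frac23|\xi_\pm|$, that is, $v_\pm^2<H/3$. On this range $v(\xi_\pm^2-\frac14v^2)$ is increasing in $v$. Hence
$$\limsup_{t\to\pm\infty}D=v_\pm(H-v_\pm^2).$$
The right side is strictly increasing in $v_\pm$ for $v_\pm^2<H/3$, and $\Delta=\frac34(v_+^2-v_-^2)$. This proves (5.5).

For fixed $\epsilon$, apply Theorem 2(b) to $U=V_\epsilon$ with small $g$. By continuity, $\Delta\neq0$ on an open set of data, where the last argument gives (5.5). The scaling (2.4) restores $g=1$ and multiplies $I_3$ by a positive constant. ∎

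## 6. Chains with four or more particles

We now show that the family (1.1) has no short-range counterpart in longer chains.

**Theorem 3.** *Let $N\ge4$. Let the $U_j$ be $C^2$ functions, not all zero, with $|U_j|+|U_j'|\le Ce^{-m|y|}$ for some $C,m>0$. There is a nonempty open set of initial data on which the limits $I_3(\pm\infty)$ exist for small $g$, and*
$$\lim_{g\to0}\frac{I_3(+\infty)-I_3(-\infty)}g\ne0 .$$

### 6.1 The first-order anomaly

Call $\lambda=(\lambda_1,\dots,\lambda_N)$ *nonresonant* if its entries are distinct and $\lambda_a-2\lambda_b+\lambda_c\ne0$ for all distinct $a,b,c$. On a Toda trajectory with such a spectrum, all the gaps $q_{i+1}-q_i$ and all the $|y_j|$ grow linearly as $t\to\pm\infty$.

This growth is uniform in small $g$. Choose a ball around the outgoing Toda momentum in which all these growth rates exceed some $c>0$. At a late time $t_0$, and for small $g$, the momentum is near the center of the ball, and the gaps and the $|y_j|$ are large. While the momentum stays in the ball, the forces decay exponentially. If $t_0$ is large, their total impulse is less than half the radius, so the momentum never leaves the ball. Negative times are treated in the same way.

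Write $V=\sum_jU_j(y_j)$. Then $\dot I_3=g\{I_3,V\}$, and $\{I_3,V\}$ decays exponentially, uniformly in small $g$. By dominated convergence, the limit in Theorem 3 is the integral of $\{I_3,V\}$ along the Toda trajectory. By the description of the flow of $I_3$ in section 4, this integral equals
$$3\,\frac d{ds}M(\varphi+s\lambda^2)\Big|_{s=0},\qquad M(\varphi)=\sum_j\int_{-\infty}^\infty U_j(y_j(t))\,dt, \tag{6.1}$$
where $\lambda^2=(\lambda_i^2)_i$.

The expression (6.1) is continuous on the open set of nonresonant data. Suppose it vanishes on that whole set, so that $M(\varphi+s\lambda^2)$ never depends on $s$. We show that every $U_j$ is then zero. The reflection $q_i\to-q_{N+1-i}$ exchanges the sites $2$ and $N-1$ and changes the sign of $I_3$. So it suffices to treat $j\le N-2$.

### 6.2 Isolating one interaction

We choose a trajectory on which $y_j$ crosses zero just as particles $j+1$ and $j+2$ collide, while all other zero crossings of the curvatures occur in free flight.

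Let $\mathcal F$ be the finite set of codimension-two subspaces of $\mathbb R^N$ of the form
$$\{\theta_d=\theta_e\}\cap\{\theta_a-2\theta_b+\theta_c=0\},$$
with $d\ne e$ and $a,b,c$ distinct. One of them is
$$F=\{\theta_{j+1}=\theta_{j+2},\ \theta_{j-1}-2\theta_j+\theta_{j+1}=0\}.$$
Put
$$\nu_i=\lambda_{j-1}-2\lambda_j+\lambda_{j+i}\quad(i=1,2),\qquad P(u)=(u-\lambda_{j+1})(u-\lambda_{j+2}),\qquad \zeta=2P(\lambda_j)-P(\lambda_{j-1}).$$
Choose a nonresonant $\lambda$, not necessarily ordered, such that:

- $\nu_1<0<\nu_2$;
- $\zeta\ne0$;
- $\lambda\notin F+F'$ whenever $F'\in\mathcal F$ and $F+F'\ne\mathbb R^N$.

The first condition is open and nonempty, and the others are generic.

For $F'\ne F$, the subspace $F'+\mathbb R\lambda$ does not contain $F$. Otherwise, by counting dimensions, $F+F'=F'+\mathbb R\lambda$ would be a hyperplane containing $\lambda$. We can therefore choose $\varphi^0\in F$ outside all these subspaces, with
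$$\varphi^0_1>\dots>\varphi^0_{j+1}=\varphi^0_{j+2}>\dots>\varphi^0_N .$$
The line $\theta^0(u)=\varphi^0+u\lambda$ then meets no $F'\ne F$, and it meets $F$ only at $u=0$.

Take $\varphi=r\varphi^0+s\lambda^2$ with $s$ fixed, and let $r\to\infty$. Let $\theta_{(k)}$ denote the $k$-th largest coordinate. By (4.1), $q_k=-\theta_{(k)}+O(1)$. Hence, uniformly in $t$ and $r$,
$$3y_k(t)=r\,X_k(t/r)+O(1),\qquad X_k=-\theta^0_{(k-1)}+2\theta^0_{(k)}-\theta^0_{(k+1)} .$$
Each $X_k$ is continuous and piecewise linear, with finitely many pieces and nonzero slopes. It therefore has finitely many zeros, and $|X_k(u)|$ is at least a positive constant times the distance from $u$ to its nearest zero.

It follows that $U_k(y_k(t))$ decays exponentially away from the times $ru_*$ with $X_k(u_*)=0$, uniformly in $r$. By dominated convergence, $\lim_{r\to\infty}M$ is a sum of contributions from these zeros. An $X_k$ with no zeros contributes nothing.

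*Zeros with $u_*\ne0$.* Here the coordinates of $\theta^0(u_*)$ are distinct, because the line avoids all members of $\mathcal F$ there. Each tau function has a single dominant term. So $y_k$ converges to an affine function of $t-ru_*$, with slope $-(\lambda_a-2\lambda_b+\lambda_c)/3$ for certain $a,b,c$. The contribution is $3\int U_k\,dy\,/\,|\lambda_a-2\lambda_b+\lambda_c|$, which does not depend on $s$.

*The zero $u_*=0$.* A hyperplane $\theta_a-2\theta_b+\theta_c=0$ through $\varphi^0$ must contain $F$. This forces $b=j$, so only $X_j$ vanishes at $0$. Now $\tau_{j+1}$ has two dominant terms, while $\tau_{j-2}$, $\tau_{j-1}$ and $\tau_j$ have one each. Thus
$$3y_j=c_0-\theta_{j-1}+2\theta_j-\log\left(c_1e^{\theta_{j+1}}+c_2e^{\theta_{j+2}}\right)+o(1),$$
with constants $c_0$ and $c_1,c_2>0$ that depend only on $\lambda$. The terms proportional to $r$ cancel, because $\varphi^0\in F$. With $t'=t+s(\lambda_{j+1}+\lambda_{j+2})$, the limit is
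$$y_j=Y(t')+\frac{\zeta s}3,\qquad 3Y(t')=c_0-\log\left(c_1e^{\nu_1t'}+c_2e^{\nu_2t'}\right).$$

Since $M$ does not depend on $s$ and $\zeta\ne0$, the function
$$G(h)=\int_{-\infty}^\infty U_j(Y(t)+h)\,dt$$
is constant. Because $\nu_1<0<\nu_2$, the profile $Y$ tends linearly to $-\infty$ at both ends. Hence $G(h)\to0$ as $h\to-\infty$, and so $G\equiv0$.

For $0<u<m$, Fubini's theorem now gives
$$0=\int e^{-uh}G(h)\,dh=\int e^{uY(t)}\,dt\ \int e^{-uy}U_j(y)\,dy .$$
The first factor on the right is finite and positive. The two-sided Laplace transform of $U_j$ therefore vanishes on $(0,m)$. By analyticity it vanishes on the strip $|\operatorname{Re}u|<m$, which contains the imaginary axis. Thus the Fourier transform of $U_j$ is zero, and $U_j\equiv0$. This proves Theorem 3.

## 7. Conclusions and discussions

The parity mechanism of [6] cancels the anomaly on a set of trajectories of measure zero. For the potentials (1.1), we have obtained a quasi-conservation law that holds on the whole phase space, with the exact anomaly (3.1) and the time-independent bound (3.2). Within the admissible class these potentials are the only ones that are elastic to first order, and the second order cannot be removed. The phenomenon is special to three particles: among short-range curvature interactions it does not occur for $N\ge4$.

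For the cosh model, the loss of asymptotic conservation asserted in [6] is now proved for almost every initial condition at small $\epsilon$. At fixed $\epsilon$ we have proved it on an open set, and we do not know whether the elastic trajectories then have measure zero. Confining interactions for $N\ge4$, three-body potentials that are not functions of the curvature alone, and the closed chain are not covered here.

## Appendix A. Uniqueness for the integral equation

**Lemma 3.** *Let $f\in C^2(\mathbb R)$ satisfy $f(0)=f'(0)=0$ and $\mathcal Lf\equiv0$, with $\mathcal L$ as in (5.4). Then $f\equiv0$.*

*Proof.* By (4.6), $-\frac12\le n_\sigma<1$ and $1-n_\sigma\le Ce^{-|t|}$, locally uniformly in $\sigma$. Also $y_\sigma$ vanishes at $\sigma=0$, and $\partial_\sigma y_\sigma=\frac23n_\sigma$. Hence
$$y_\sigma(t)=\tfrac{2\sigma}3\,r_\sigma(t),\qquad r_\sigma(t)=\int_0^1n_{s\sigma}(t)\,ds ,$$
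and $r_\sigma$ obeys the same bounds as $n_\sigma$. For $k\ge1$ define
$$G_k(\sigma)=6+\int_{-\infty}^\infty\left(|r_\sigma|^k|n_\sigma|-1\right)dt .$$
This function is continuous in $\sigma$ and strictly decreasing in $k$. By monotone convergence it tends to $-\infty$ as $k\to\infty$.

At $\sigma=0$ we have $r_0=n_0=(3u^2-1)/2$, with $u=\tanh(t/2)$. So
$$G_1(0)=6-\tfrac32\int_{-1}^1(3u^2+1)\,du=0 .$$

We use the following maximum principle. *If $f(y)=o(|y|^k)$ as $y\to0$, and $G_k(\sigma)<0$ for $|\sigma|\le\frac32d$, then $f=0$ on $[-d,d]$.*

To prove it, suppose not. Then $|f(y)|/|y|^k$ attains a positive maximum $\Lambda$ on $[-d,d]$, at a point $y_*\ne0$. Changing the sign of $f$ if necessary, assume $f(y_*)=\Lambda|y_*|^k$. Take $\sigma=\frac32y_*$. Since $|y_\sigma(t)|\le|y_*|$,
$$f(y_\sigma)\,n_\sigma\le\Lambda|y_*|^k\,|r_\sigma|^k|n_\sigma| .$$
Therefore $0=(\mathcal Lf)(\sigma)\le\Lambda|y_*|^kG_k(\sigma)<0$, a contradiction.

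First apply the principle with $k=3/2$. We have $f=O(y^2)$ and $G_{3/2}(0)<G_1(0)=0$. So $f$ vanishes on a neighborhood of the origin, and hence $f=o(|y|^k)$ for every $k$.

Now let $d$ be arbitrary. The open sets $\{G_k<0\}$ increase with $k$ and cover $\mathbb R$, so one of them contains $[-\frac32d,\frac32d]$. The principle gives $f=0$ on $[-d,d]$. ∎
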